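\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\renewcommand{\labelenumi}{{\rm(\alph{enumi})}}

\newcommand{\psl}{\mathrm{PSL}}
\newcommand{\pgl}{\mathrm{PGL}}
\newcommand{\pgaml}{\mathrm{P}\Gamma\mathrm{L}}

\begin{document}

\title{One-way streets, road closures, and products of idempotents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ara\'ujo and Cameron proved that, for a finite transitive group $G$, the
semigroups $\langle G,t\rangle\setminus G$ with $t$ of rank $2$ are all
idempotent-generated exactly when no orbital graph of $G$ can be disconnected
by deleting a proper block of edges. We give a short proof from first
principles. Rees matrix semigroups and their normal forms are replaced by one
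observation: a finite vertex-transitive system of one-way streets which has a
way out of a set also has a way in.

The method also shortens the part of their work on larger ranks in which
products of idempotents are constructed. Two problems conclude the paper.
\end{abstract}

\section{Introduction}

Let $G$ be a permutation group on a set $\Omega$ of $n$ points. Maps act on the
right. The \emph{rank} of a map $t:\Omega\to\Omega$ is the size of its image
$\Omega t$, and its \emph{kernel} $\ker(t)$ is the partition of $\Omega$ into
its fibres. Following \cite{ac}, we say that $G$ has the \emph{$k$-id property}
if the semigroup $\langle G,t\rangle\setminus G$ is generated by its own
idempotents whenever $t$ has rank $k$.

A \emph{block} of a $G$-orbit $O$ is a non-empty subset $B\subseteq O$ such that
each translate $Bg$ equals $B$ or is disjoint from it. Singletons are blocks. A
block is \emph{proper} if $B\ne O$, and \emph{maximal} if it is maximal among
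proper blocks. Our purpose is to give a simple proof of the road closure theorem
of Ara\'ujo and Cameron \cite[Theorem 1.3]{ac}.

\begin{theorem}\label{road}
For a transitive group $G$ on a finite set $\Omega$, these conditions are
equivalent:
\begin{enumerate}\itemsep0pt
\item $G$ has the $2$-id property;
\item the graph $(\Omega,O\setminus B)$ is connected whenever $O$ is a
$G$-orbit of $2$-subsets of $\Omega$ and $B$ is a maximal block of $O$.
\end{enumerate}
\end{theorem}

Condition (b) is the \emph{road closure property}. Both conditions are vacuous
for $n\le2$, so we assume that $n\ge3$. An orbit of a transitive group on
$2$-sets then has more than one member, so its singletons are proper blocks.

We prove the theorem one map at a time. Let $t$ have kernel $P$ and image $S$.
Its \emph{Houghton graph} is the bipartite graph on the two orbits $PG$ and
$SG$, in which a partition is joined to each of its transversals. If $t$ has
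rank $2$, the \emph{cut} of $t$ is the set of those edges of the graph
$(\Omega,SG)$ which join the two parts of $P$; these are the neighbours of $P$
in the Houghton graph. The equivalence of (a) and (b) below is
\cite[Theorem 1.2]{ac}.

\begin{theorem}\label{onemap}
Let $t$ be a map of rank $2$ with image $S$, and consider these conditions:
\begin{enumerate}\itemsep0pt
\item $\langle G,t\rangle\setminus G$ is idempotent-generated;
\item the Houghton graph of $t$ is connected;
\item no proper block of $SG$ contains the cut of $t$.
\end{enumerate}
For any group $G$ we have {\rm(a)}$\Rightarrow${\rm(b)}$\Rightarrow${\rm(c)}.
If $G$ is primitive, the three conditions are equivalent.
\end{theorem}

The subject begins with Howie's theorem \cite{howie} that every singular map on
a finite set is a product of idempotents. Ara\'ujo, Mitchell and Schneider
\cite{ams} found the groups having the $k$-id property for all $k<n$, and the
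study of a single rank was taken up in \cite{ac}.

The difficulty in the theorems above lies in passing from connectivity to
idempotent generation. Connectivity supplies a product of idempotents with a
prescribed kernel and image, but there are two maps with this kernel and image,
and both are needed. The only earlier proof known to us is in
\cite[Sections 6 and 7]{ac}. It represents the rank $2$ maps by a Rees matrix
semigroup in Graham normal form, and applies a criterion for idempotent
generation of such semigroups. It then constructs a closed polygonal line in the
Cayley table, to which a theorem of Lallement applies; kernels with a singleton
part are referred to a separate theorem. We need none of this. If only one of
the two maps could be obtained, the choice would orient every edge of the graph
$(\Omega,SG)$. This orientation would be vertex-transitive, and yet all edges of
the cut would point the same way, which is impossible.

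The remaining ingredients are not new, though we prove them all. The Houghton
graph goes back to Graham \cite{graham} and Houghton \cite{houghton}, and
Lemma~\ref{nec} is a standard fact about it (see \cite[Proposition 2.5]{egar}).
Obtaining idempotents as powers, and translating connectivity into the language
of blocks, are as in \cite[Theorems 2.1 and 7.1]{ac}. It is well known that
every arc of a finite vertex-transitive digraph lies on a directed cycle.
Ara\'ujo, Bentz and Cameron \cite{abc_fact} use the strong connectivity of
orbital digraphs in the related problem of writing a map as an idempotent times
a permutation. Our contribution is the orientation to which this fact is
applied.

\medskip

Section~\ref{tuples} contains two lemmas on products of idempotents, and
Section~\ref{two} proves both theorems. These two sections are self-contained.
Section~\ref{larger} applies the same lemmas to the results of \cite{ac} for
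larger ranks, and Section~\ref{problems} poses two problems.

\section{Moving tuples by idempotents}\label{tuples}

In this section $G$ is arbitrary, and $t$ is a map of rank $k$, where
$2\le k<n$, with kernel $P$ and image $S$. Put
$M=\langle G,t\rangle\setminus G$, and let $F$ be the set of products of
idempotents of $M$.

The semigroup $M$ is generated by the maps $g^{-1}th$ with $g,h\in G$, and this
generator has kernel $Pg$ and image $Sh$. If a product of rank $k$ maps has rank
$k$, it has the kernel of its first factor and the image of its last. So every
rank $k$ element of $M$ has its kernel in $PG$ and its image in $SG$.

\begin{lemma}\label{nec}
If $M=F$, then the Houghton graph of $t$ is connected.
\end{lemma}

\begin{proof}
Given $g,h\in G$, write $g^{-1}th=e_1\cdots e_m$ with idempotents $e_i\in M$,
necessarily of rank $k$. Since $e_ie_i$ and $e_ie_{i+1}$ have rank $k$, the
image of $e_i$ is a transversal for the kernels of $e_i$ and $e_{i+1}$. Hence
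\[
Pg=\ker(e_1),\ \Omega e_1,\ \ker(e_2),\ \Omega e_2,\ \ldots,\ \Omega e_m=Sh
\]
is a walk in the Houghton graph.
\end{proof}

In the other direction we must keep track of the order of the points in the
image. Let $D$ be the set of all $k$-tuples obtained by ordering a member of
$SG$. Call two tuples $(x_1,\ldots,x_k)$ and $(y_1,\ldots,y_k)$ in $D$
\emph{parallel} if the parts of some partition in $PG$ can be numbered so that
$x_i$ and $y_i$ lie in the $i$th part, for every $i$. By a \emph{class} we mean
a class of the equivalence relation on $D$ generated by parallelism.

\begin{lemma}\label{suff}
If $D$ is a single class, then $M=F$.
\end{lemma}

\begin{proof}
If $Sh$ is a transversal for $Pg$, then $g^{-1}th$ permutes $Sh$. Some power of
it is therefore the idempotent which sends each part of $Pg$ to its
representative in $Sh$. It follows that a tuple can be mapped to any parallel
tuple by an idempotent of $M$. By hypothesis, then, a tuple in $D$ can be mapped
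to any other by an element of $F$.

Since $|D|\ge2$, there is a parallel pair, so some partition in $PG$ has a
transversal in $SG$. Translating, we see that $P$ has one, so $M$ contains an
idempotent $e$ with kernel $P$. Let $g\in G$. List the values of $e$ and of $tg$
on the parts of $P$, taken in a fixed order. This gives two tuples in $D$, and
some $f\in F\cup\{1\}$ maps the first to the second. Thus $tg=ef\in F$.

Finally, $F$ is closed under conjugation by $G$, so it contains every generator
$g^{-1}th=g^{-1}(thg^{-1})g$ of $M$.
\end{proof}

\section{The case $k=2$: one-way streets}\label{two}

Now let $k=2$, and put $O=SG$. The members of $D$ are the \emph{arcs}, or
directed edges, of the graph $(\Omega,O)$. Two arcs are parallel when they cross
some translate of $P$ in the same direction. This relation is preserved by $G$
and by reversal of arcs. So $G$ permutes the classes, and the reverses of the
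arcs in a class $K$ form a class $K^*$.

\begin{proof}[Proof of Theorem~\ref{onemap}]
(a)$\Rightarrow$(b) is Lemma~\ref{nec}.

\smallskip

(b)$\Rightarrow$(c). Let $B$ be a block of $O$ containing the cut. The
translates of $B$ partition $O$, and all neighbours of $Pg$ in the Houghton
graph lie in $Bg$. So a walk starting in $B$ can reach no member of
$O\setminus B$. By (b), we have $B=O$.

\smallskip

(c)$\Rightarrow$(a), for primitive $G$. Let $P=\{A,\Omega\setminus A\}$. The cut
is non-empty, since otherwise a singleton block would contain it. The arcs
leaving $A$ are pairwise parallel, so they lie in one class $K$, and the arcs
entering $A$ lie in $K^*$. By Lemma~\ref{suff}, it is enough to show that
$D=K\cup K^*$ and that $K=K^*$.

Let $B$ be the set of edges underlying the arcs of $K$. If $Bg$ meets $B$, then
the class $Kg$ meets $K$ or $K^*$, so it equals one of them, and $Bg=B$. Thus
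$B$ is a block containing the cut. By (c) we have $B=O$, that is,
$D=K\cup K^*$.

As there are at most two classes, the stabiliser $N$ of $K$ has index at most
$2$ in $G$. So $N$ is normal, and it is non-trivial because $|G|\ge n\ge3$. Its
orbits form a $G$-invariant partition of $\Omega$, so $N$ is transitive by
primitivity. Take an arc $(a,b)$ leaving $A$, and choose $h\in N$ with $ah=b$.
The arcs of the cycle
\[
a\to ah\to ah^2\to\cdots\to a
\]
are the images of $(a,b)$ under the powers of $h$, so they all lie in $K$. The
cycle leaves $A$ and returns to it, so one of its arcs enters $A$, and therefore
lies in $K^*$ as well. Hence $K=K^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{road}]
The graph $(\Omega,O\setminus B)$ is disconnected exactly when $B$ contains all
edges of $O$ which join the two parts of some $2$-partition. Every proper block
lies in a maximal one, and any $2$-partition and $2$-set are the kernel and
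image of some map. So the road closure property says precisely that condition
(c) of Theorem~\ref{onemap} holds for every map of rank $2$. In particular, it
follows from the $2$-id property.

Conversely, let $G$ have the road closure property. Every orbit $O$ on $2$-sets
has a maximal block, so every graph $(\Omega,O)$ is connected. Hence $G$ is
primitive, since the orbit of a pair of points in a proper block of $\Omega$
would give a disconnected graph. The implication (c)$\Rightarrow$(a) of
Theorem~\ref{onemap} now gives the $2$-id property.
\end{proof}

\paragraph{Remark} One-way systems do occur for imprimitive groups. Let $G$ be
the symmetry group of a square with vertices $1,2,3,4$ in cyclic order, and let
$t$ fix $1$ and send the other vertices to $2$. The Houghton graph is an
$8$-cycle, but there are two classes: the arcs from odd to even vertices, and
their reverses. The subgroup $N$ is intransitive here.

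\section{Larger ranks}\label{larger}

This section is not needed for the theorems above. A group $G$ has the
\emph{strong $k$-ut property} of \cite{ac} if, for every $k$-partition $P$,
every $(k+1)$-set $U$ and all distinct $x,y\in U$, some translate of $P$ has
$U\setminus\{y\}$ as a transversal and has $x$ and $y$ in the same part. Part
(a) of the next result is \cite[Theorem 3.1]{ac}, whose proof occupies Section~3
of that paper. The reduction of (b) to (a) follows \cite[Proposition 4.2]{ac}.
The use of a spare point to rearrange a tuple is familiar from proofs of Howie's
theorem; compare \cite{araujo}.

\begin{prop}\label{strong}
Let $2\le k<n$. Each of these conditions implies that $G$ has the $k$-id
property:
\begin{enumerate}\itemsep0pt
\item $G$ is $k$-homogeneous (transitive on $k$-sets) and has the strong $k$-ut
property;
\item the stabiliser of each $(k+1)$-set acts $2$-transitively on that set.
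\end{enumerate}
\end{prop}

\begin{proof}
(a) For any map of rank $k$, the set $D$ consists of all $k$-tuples of distinct
points, and two tuples differing in just one position are parallel. Any tuple
can be turned into any other by such changes: correct the entries from left to
right, and if the point required occupies a later position, first replace it
there by an unused point. So Lemma~\ref{suff} applies.

(b) Two $k$-sets with $k-1$ common points lie in the same orbit of the
stabiliser of their union, so $G$ is $k$-homogeneous. Given $P$, $U$, $x$ and
$y$, some translate of $P$ therefore has a transversal inside $U$. Exactly one
pair of points of $U$ shares a part of this translate. Moving that pair to
$\{x,y\}$ by the stabiliser of $U$, we see that (a) holds.
\end{proof}

This gives \cite[Theorem 1.1]{ac}. As in that paper, the exclusion of all other
groups is quoted from work which depends on the classification of finite simple
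groups, and we claim no simplification of that step.

\begin{theorem}
Let $k\ge4$ and $n\ge\max\{11,2k+1\}$. The following groups of degree $n$ have
the $k$-id property: $S_n$ and $A_n$; for $k=4,5$, the groups $M_{12}$ and
$M_{24}$; and for $k=4$, the groups $M_{11}$ and $M_{23}$ (all in their natural
actions). For any other group $G$ with this property, one of the following
holds:
\begin{enumerate}\itemsep0pt
\item $k=5$, $n=33$ and $G=\pgaml(2,32)$;
\item $k=4$, $n=12$ and $G=M_{11}$;
\item $k=4$, $n=q+1$ and $\psl(2,q)\le G\le\pgaml(2,q)$, where $q=2^p$ for a
prime $p$, or $q$ is a prime with $q\equiv11\pmod{12}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition~\ref{strong}(b) applies to all $(k+1)$-transitive groups. This
covers $S_n$ and $A_n$, and also $M_{12}$ and $M_{24}$ for $k=4$. In these two
Mathieu groups, the stabiliser of a $6$-set induces on it one of the
$3$-transitive groups $S_6$ and $\pgl(2,5)$ (see \cite[Chapter 10]{cs}). So the
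proposition applies to them for $k=5$, and to their point stabilisers $M_{11}$
and $M_{23}$ for $k=4$.

Conversely, if $G$ has the $k$-id property, then by Lemma~\ref{nec} every orbit
on $k$-sets contains a transversal for every $k$-partition. This is the
\emph{$k$-ut property}. By \cite[Theorems 1.4--1.6]{ac_tams}, such a group is
$k$-homogeneous or is as in (a)--(c), apart from the congruence on $q$. The
congruence is \cite[Corollary 6.3]{abc_et}: for primes $q\ge13$ with
$q\not\equiv11\pmod{12}$, no subgroup of $\pgl(2,q)$ has the $4$-ut property.
Finally, the $k$-homogeneous groups in our range are those in the first list,
together with $\pgaml(2,32)$ for $k=4$ (see \cite[Chapters 7 and 9]{dm}); the
last group falls under (c).
\end{proof}

\section{Problems}\label{problems}

For any rank $k$, if the Houghton graph is connected, then each class contains
an ordering of each member of $SG$. So $S_k$, acting on positions, permutes the
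classes transitively. The last step in the proof of Theorem~\ref{onemap} shows
that this action is trivial when $k=2$ and $G$ is primitive.

\begin{problem}
For $k\ge3$, which transitive actions of $S_k$ arise in this way from primitive
groups?
\end{problem}

Our argument does not say which groups satisfy the conditions of
Theorem~\ref{road}, so we repeat the principal question of \cite{ac}, where an
answer is conjectured.

\begin{problem}
Determine the primitive groups with the road closure property.
\end{problem}

\end{document}
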